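\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\title[Koszul duality for PROPs via derived Morita theory]{Koszul duality for the PROP of a unital operad\\ via derived Morita theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative nonhomogeneous Koszul duality; tilting complex; operad; PROP}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\kk}{\Bbbk}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fb}{\mathbf{FB}}
\newcommand{\finj}{\mathbf{FI}}
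\newcommand{\cat}{\mathsf{Cat}\,}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\opd}{\mathscr{O}}
\newcommand{\ppd}{\mathscr{P}}
\newcommand{\uppd}{\mathscr{P}^{\mathrm{u}}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\ho}{\mathscr{H}}
\newcommand{\holbd}{\mathscr{H}^{\mathsf{lbd}}}
\newcommand{\lmod}[1]{#1\text{-}\mathbf{dgMod}}
\newcommand{\rmod}[1]{\mathbf{dgMod}\text{-}#1}
\newcommand{\vk}{{}^\vee\! K}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Powell attached two differential graded (DG) categories to the PROP of a unital operad with binary quadratic reduced part. When the reduced part is Koszul, he proved that they and the PROP have equivalent homotopy categories of locally bounded modules.

This note gives a short proof, by showing that the dualizing complex is a tilting complex. One argument, applied to the PROP and to its opposite, treats both DG categories. No unit or counit has to be calculated, and the boundedness hypothesis can be dropped.
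\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of \cite{Pow}, a Koszul duality statement for operads that need not be augmented.

Let $\kk$ be a field of characteristic zero and let $\uppd$ be an operad in $\kk$-vector spaces with $\uppd(0)=\uppd(1)=\kk$. Write $\ppd\subset\uppd$ for the part in positive arities and $A:=\cat\uppd$ for the linear category underlying the associated PROP. For unital commutative algebras, $A$ is the linearized category of finite sets. In general, $A$ contains $R:=\kk\finj$ and $C:=\cat\ppd$, and composition gives an isomorphism
\[
R\otimes_{\kk\fb}C\cong A .
\]
Here $\finj$ and $\fb$ are the categories of finite sets with injections and with bijections respectively.

The gradings of $R$ and $C$ induce filtrations $G$ and $F$ of $A$. Positselski's quadratic duality \cite{Pos} then provides a DG category $B:=(\gr^GA)^\perp$ and, if $\ppd$ is finitely generated and binary quadratic, a DG category $D:=(\gr^FA)^\perp$. These come with dualizing complexes $\vk$ and $K$ (the latter is written $K^\vee$ in \cite{Pow}), and hence with adjunctions
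\begin{align}
\vk\otimes_B- \ :\ \lmod{B}&\rightleftarrows\lmod{A}\ :\ \Hom_A(\vk,-),\label{eq:adjB}\\
K\otimes_A-\ :\ \lmod{A}&\rightleftarrows\lmod{D}\ :\ \Hom_D(K,-).\label{eq:adjD}
\end{align}

A DG module is \emph{locally bounded} if its value on each object is a bounded complex. Inverting quasi-isomorphisms gives the homotopy categories $\ho(-)$ of all DG modules and $\holbd(-)$ of the locally bounded ones. The assertions about $\holbd$ in the following result are Theorems 1, 2 and 3 of \cite{Pow}.

\begin{THM}\label{THM:main}
(Theorem \ref{thm:main}.)
\begin{enumerate}
\item The adjunction \eqref{eq:adjB} induces an equivalence $\holbd(B)\simeq\holbd(A)$.
\item If $\ppd$ is finitely generated, binary quadratic and Koszul, then \eqref{eq:adjD} induces an equivalence $\holbd(A)\simeq\holbd(D)$.
\item Under the same hypothesis, the composite adjunction induces an equivalence $\holbd(B)\simeq\holbd(D)$.
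\end{enumerate}
All three assertions also hold with $\ho$ in place of $\holbd$.
\end{THM}

The proof in \cite{Pow} first establishes absolute Koszul duality for $\kk\finj$ and for $\cat\ppd$. It analyses a unit and a counit in each case, reducing by arity and by cohomological degree to the two Koszul complexes. The relative units and counits are then identified with the absolute ones.

We replace all of this by three observations about the left $A$-module $R=A\otimes_C\kk\fb$.
\begin{enumerate}
\item[(a)] The $A$-linear dual of $K$ is induced from the Koszul complex of $C$, so it resolves $R$.
\item[(b)] The module $R$ generates, since the grading of $C$ filters $A$ by summands of sums of copies of $R$.
\item[(c)] By (a), the endomorphism complex of $K$ is quasi-isomorphic to $K\otimes_AR$, which is $D$ by construction.
\end{enumerate}
Thus $K$ is a tilting complex, and derived Morita theory gives equivalences for both left and right modules. The case of left modules is \eqref{eq:adjD}. The case of right modules, applied to $A\op$, is \eqref{eq:adjB}.

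The tools are classical. Derived Morita theory is due to Rickard \cite{Ric} and Keller \cite{Kel}, and its use for Koszul duality is well known; see \cite[Section 10]{Kel} and, for nonaugmented algebras, \cite{CLM}. Positselski points out in the introduction to \cite{Pos} that $K\otimes_A-$ computes $\mathrm{Ext}_A(R,-)$, and that exotic derived categories are needed in general because this functor can kill non-zero modules. Observation (b) excludes this here. It is the familiar filtration of projectives by standard modules, as for exact Borel subalgebras \cite{Kon} and linear Reedy categories \cite{DLL}. Koszul duality with respect to standard modules is studied in \cite{DM,Mad}.

The Koszul property of $\kk\finj$ is essentially in \cite{SS}; for the passage from an operad to its PROP, see \cite{GK,Esp}. We include a proof covering both cases. The setting and the description of $K$ in Lemma \ref{lem:K} are Powell's, but no result of \cite{Pow} is assumed. The contribution of this note is the reduction of his theorem to (a), (b) and (c).

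\bigskip
{\bf Organization of the paper.} Part \ref{part:one} concerns an abstract factorization $A\cong R\otimes C$. Sections \ref{sect:dg} and \ref{sect:K} recall Morita theory and the definitions of $D$ and $K$, and Section \ref{sect:tilting} contains the argument. Part \ref{part:two} checks the hypotheses for PROPs.

\part{The general argument}\label{part:one}

\section{Recollections on DG modules}\label{sect:dg}

This section fixes conventions and states the form of Morita theory that we use.

\begin{nota}
All linear and DG categories have object set $\nat$; objects are also called arities. We identify such a category $S$ with the ring $\bigoplus S(m,n)$, with idempotents $1_n$, so that $S(m,n)=1_nS1_m$. A left module is $M=\bigoplus 1_nM$.

For a bimodule $X$, Hom complexes are formed objectwise: $\Hom_S(X,M):=\bigoplus_n\Hom_S(X1_n,M)$, and similarly for right modules. Opposites are formed with the Koszul sign rule.

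We write $E:=\kk\fb$ and $\otimes:=\otimes_E$. Since $\kk$ has characteristic zero, all $E$-modules are semisimple and $\otimes$ is exact.
\end{nota}

\begin{defn}
A DG $S$-module is \emph{finite} if it has a finite filtration by DG submodules whose subquotients are direct summands of finite sums of shifts of the modules $S1_n$. Finite right modules are defined using the $1_nS$.
\end{defn}

For instance, a bounded complex of finitely generated projectives over an ordinary linear category is finite.

\begin{lem}\label{lem:finite}
If $X$ is finite, then $\Hom_S(X,-)$ and $-\otimes_SX$ preserve quasi-isomorphisms and direct sums, and send locally bounded modules to bounded complexes.
\end{lem}

\begin{proof}
For $X=S1_n$, both functors are evaluation at $n$. The properties pass to shifts, finite sums and summands. They pass along the filtration because it splits once differentials are forgotten.
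\end{proof}

The following is a case of Keller's theorem \cite[Sections 4.2 and 6.1]{Kel}, whose proof we recall.

\begin{thm}\label{thm:morita}
Let $X$ be a DG $(S,T)$-bimodule such that:
\begin{enumerate}
\item each $X1_n$ is a finite $S$-module;
\item the action maps $T(m,n)\to\Hom_S(X1_n,X1_m)$ are quasi-isomorphisms;
\item the thick subcategory of $\ho(S)$ generated by the $X1_n$ contains every $S1_m$.
\end{enumerate}
Then $\Hom_S(X,-):\ho(S)\to\ho(T)$ is an equivalence.
\end{thm}

\begin{proof}
By (1), the functor is well defined and preserves sums. Its left adjoint is $X\otimes^{\mathbb L}_T-$. By (2), the unit is invertible on the modules $T1_m$. These generate $\ho(T)$ under sums, shifts and cones, so the unit is invertible. By the triangle identity, $\Hom_S(X,-)$ therefore kills the cone of the counit. By (3), this cone is acyclic.
\end{proof}

\section{The dualizing complex}\label{sect:K}

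Here we recall the objects that appear in the theorem and put $K$ in a convenient form.

\subsection{The framework}

Let $C=\bigoplus_{j\geq0}C_j$ be a graded category with $C_0=E$. Set $W:=C_1$, $I_C:=\ker(W\otimes W\to C_2)$ and
\[
Y_0:=E,\qquad Y_1:=W,\qquad Y_i:=\bigcap_{p+q=i-2}W^{\otimes p}\otimes I_C\otimes W^{\otimes q}\quad(i\geq2).
\]

\begin{defn}\label{defn:koszul}
The category $C$ is \emph{Koszul} if $C=T_E(W)/(I_C)$ and the Koszul complex
\[
\cdots\to C\otimes Y_2\to C\otimes Y_1\to C,\qquad c\otimes w_1\otimes\cdots\otimes w_i\mapsto cw_1\otimes w_2\otimes\cdots\otimes w_i,
\]
is a resolution of the left $C$-module $E$.
\end{defn}

The following is assumed for the rest of Part \ref{part:one}.

\begin{hyp}\label{hyp}
The linear category $A$ has subcategories $R$ and $C$, both containing $E$, such that:
\begin{enumerate}
\item composition gives an isomorphism $R\otimes C\cong A$;
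\item $R(m,n)=0=C(n,m)$ for $m>n$, $C(n,n)=E(n,n)$, and each $C(m,n)$ is finite-dimensional;
\item $WR\subset R+RW$, where $C$ is graded by $C_j:=\bigoplus_nC(n+j,n)$ and $W=C_1$;
\item $C$ is Koszul.
\end{enumerate}
\end{hyp}

By (2), $C1_n$ and $\bigoplus_iY_i1_n$ are finite-dimensional. By (1), the functor $A\otimes_C-\cong R\otimes-$ is exact. In particular $R\cong A\otimes_CE$ is a left $A$-module, and the projection $\epsilon:A\to R$, with kernel $RC_{\geq1}$, is left $A$-linear.

\subsection{Positselski's construction}

Since $W$ generates $C$, condition (3) shows that $F_jA:=RC_{\leq j}$ is a multiplicative filtration. Set $V:=RW\cong R\otimes W$. It is an $R$-bimodule via $V\cong F_1A/R$.

The multiplication $T_R(V)\to\gr^FA$ is obtained by applying $R\otimes-$ to $T_E(W)\to C$. Hence $\gr^FA$ is quadratic over $R$, with relations $I_A=R\otimes I_C$. Each $\gr^F_jA\,1_n$ is a finitely generated projective left $R$-module.

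Write $X^\vee:=\Hom_R(X,R)$ and $X^*:=\Hom_E(X,E)$ for left duals. Tensor products are paired by
\[
\langle x\otimes y,\psi\otimes\varphi\rangle=\big\langle x\langle y,\psi\rangle,\varphi\big\rangle .
\]
The quadratic duals of $\gr^FA$ and $C$ are
\[
D:=T_R(V^\vee)/\big((\gr^F_2A)^\vee\big),\qquad C^\perp:=T_E(W^*)/(C_2^*),
\]
with generators in cohomological degree one. Thus $D^2=I_A^\vee$, and $C^\perp$ is $Y_i^*$ in degree $i$.

The differential of $D$ is the derivation given on $r\in R$ and $\varphi\in V^\vee$ by
\begin{equation}\label{eq:d}
\langle v,dr\rangle=\epsilon(vr),\qquad
\Big\langle\sum v\otimes v',d\varphi\Big\rangle=\Big\langle\sum vv',\varphi\Big\rangle-\sum\epsilon\big(v\langle v',\varphi\rangle\big).
\end{equation}
Here $\sum v\otimes v'\in V\otimes_\kk V$ is any lift of an element of $I_A$, and products are taken in $A$.

The dualizing complex is $K:=D\otimes_RA$, with differential
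\begin{equation}\label{eq:dK}
d(x\otimes a)=dx\otimes a+(-1)^{|x|}\sum_sx\varphi_s\otimes w_sa\qquad(x\in D1_n,\ a\in1_nA).
\end{equation}
Here $(\varphi_s,w_s)$ is a dual basis of $W1_n$ over $E$, meaning that $w=\sum_s\langle w,\varphi_s\rangle w_s$ for $w\in W1_n$. It is also a dual basis of $V1_n$ over $R$.

These formulas make $D$ a DG category and $K$ a DG $(D,A)$-bimodule. This is \cite[Proposition 3.16, Theorem 3.27, Proposition 6.4]{Pos}, which applies to any left augmented filtered ring whose associated graded is quadratic and degreewise finitely generated projective over $R$ on the left. It involves no Koszul hypothesis. The reference treats unital rings; this suffices because, by Hypothesis \ref{hyp}(2), the construction in arities at most $N$ only involves the full subcategory of $A$ on $0,\dots,N$.

\begin{lem}\label{lem:K}
Multiplication gives an isomorphism $C^\perp\otimes R\cong D$, and $d$ vanishes on $C^\perp$. Hence $K\cong C^\perp\otimes A$ as a complex of right $A$-modules, with
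\[
d(\gamma\otimes a)=(-1)^{|\gamma|}\sum_s\gamma\varphi_s\otimes w_sa .
\]
\end{lem}

\begin{proof}
We have $V^\vee=W^*\otimes R$, so $V^\vee\otimes_RM=W^*\otimes M$ for any left $R$-module $M$. Hence $T_R(V^\vee)=T_E(W^*)\otimes R$. The relations form the $R$-bimodule $(\gr^F_2A)^\vee=C_2^*\otimes R$. By the same identity, the ideal they generate is $(C_2^*)\otimes R$. This gives the isomorphism.

Since $VE\subset V\subset\ker\epsilon$, the differential vanishes on $E$. For $\varphi\in W^*$, it suffices to evaluate $d\varphi$ on $I_C$, which generates $I_A$ over $R$. An element of $I_C$ lifts to $\sum w\otimes w'$ with $w,w'\in W$ and $\sum ww'=0$. Moreover $w\langle w',\varphi\rangle\in W\subset\ker\epsilon$. So both terms in \eqref{eq:d} vanish.
\end{proof}

\section{The tilting property}\label{sect:tilting}

This section proves the three observations of the Introduction and deduces the equivalences.

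\begin{lem}\label{lem:Kfinite}
Each $1_nK$ is a bounded complex of finitely generated projective right $A$-modules, and each $K1_n$ is a finite left $D$-module.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:K}, since $1_nC^\perp$ is finite-dimensional. For the second, write $K1_n=D\otimes C1_n$. By \eqref{eq:dK}, the $D\otimes C_{\geq j}1_n$ form a finite filtration by DG submodules. The subquotients are the $D\otimes C_j1_n$ with differential $d\otimes1$, and $C_j1_n$ is a summand of a finite sum of copies of $E1_{n-j}$.
\end{proof}

Consider the DG $(A,D)$-bimodule $Q:=\Hom_{A\op}(K,A)$. By Lemma \ref{lem:Kfinite}, each $Q1_n$ is a bounded complex of finitely generated projective left $A$-modules, and there are natural isomorphisms
\begin{equation}\label{eq:dual}
K\otimes_AQ\cong\Hom_{A\op}(K,K),\qquad K\otimes_A-\cong\Hom_A(Q,-).
\end{equation}

\begin{prop}\label{prop:tilting}
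\
\begin{enumerate}
\item[(a)] The map $\pi:Q\to R$, $f\mapsto\epsilon(f(1\otimes1))$, is a quasi-isomorphism of complexes of left $A$-modules.
\item[(b)] The $Q1_n$ generate a thick subcategory of $\ho(A)$ containing every $A1_m$. The $1_nK$ generate a thick subcategory of $\ho(A\op)$ containing every $1_mA$.
\item[(c)] The action map $\rho:D\to\Hom_{A\op}(K,K)$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:K}, $Q^{-i}=A\otimes Y_i$, where $a\otimes y$ is the map $\gamma\otimes b\mapsto a\langle y,\gamma\rangle b$. Write $y=w\otimes y'$, with $w\in W$ and the sum left implicit. Then
\[
\sum_s\langle w\otimes y',\gamma\varphi_s\rangle w_s=\sum_s\big\langle w\langle y',\gamma\rangle,\varphi_s\big\rangle w_s=w\langle y',\gamma\rangle .
\]
So the differential of $Q$ is $a\otimes w\otimes y'\mapsto\pm aw\otimes y'$, the sign depending only on $i$. Up to these signs, $\pi$ is obtained by applying the exact functor $A\otimes_C-$ to the Koszul resolution of $E$.

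(b) The $C_{\geq j}1_m$ form a finite filtration of the left $C$-module $C1_m$, whose subquotients are summands of finite sums of the modules $E1_n$. Apply $A\otimes_C-$. This gives a finite filtration of $A1_m$ whose subquotients are summands of finite sums of the $R1_n$, and $R1_n\simeq Q1_n$ by (a). The second assertion follows by applying the duality $\Hom_A(-,A)$ between perfect left and right complexes.

(c) Consider the chain maps
\[
D\xrightarrow{\ \rho\ }\Hom_{A\op}(K,K)\cong K\otimes_AQ\xrightarrow{\ 1\otimes\pi\ }K\otimes_AR .
\]
The map $1\otimes\pi$ is a quasi-isomorphism by (a) and Lemma \ref{lem:Kfinite}. It sends an endomorphism $g$ to $g(1\otimes1)\otimes1$. The composite is therefore the canonical bijection $D\to D\otimes_RA\otimes_AR$. Hence $\rho$ is a quasi-isomorphism.
\end{proof}

\begin{thm}\label{thm:general}
Under Hypothesis \ref{hyp}, each of the adjunctions
\begin{align*}
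K\otimes_A-\ :\ \lmod{A}&\rightleftarrows\lmod{D}\ :\ \Hom_D(K,-),\\
-\otimes_DK\ :\ \rmod{D}&\rightleftarrows\rmod{A}\ :\ \Hom_{A\op}(K,-)
\end{align*}
induces equivalences on $\ho$ and on $\holbd$. More precisely, the four functors preserve quasi-isomorphisms and local boundedness, and the units and counits are quasi-isomorphisms on all DG modules.
\end{thm}

\begin{proof}
The preservation properties follow from Lemmas \ref{lem:finite} and \ref{lem:Kfinite}. So both adjunctions descend to $\ho$, with the same units and counits.

By Proposition \ref{prop:tilting}, Theorem \ref{thm:morita} applies to $K$, viewed as an $(A\op,D\op)$-bimodule. It also applies to $Q$, since duality identifies $\Hom_{A\op}(1_mK,1_nK)$ with $\Hom_A(Q1_n,Q1_m)$, compatibly with the action of $D$. Thus $\Hom_{A\op}(K,-)$ and $\Hom_A(Q,-)$ are equivalences on $\ho$, and the latter is $K\otimes_A-$ by \eqref{eq:dual}.

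If one functor of an adjoint pair is an equivalence, then the unit and counit are invertible. Here this says that they are quasi-isomorphisms. Restricting to locally bounded modules and inverting quasi-isomorphisms gives the equivalences on $\holbd$.
\end{proof}

\part{The operadic case}\label{part:two}

\section{The PROP of a unital operad}\label{sect:prop}

It remains to verify Hypothesis \ref{hyp} for $A=\cat\uppd$ and for its opposite.

\subsection{The factorization}

With $\mathbf n:=\{1,\dots,n\}$, the morphism spaces are
\[
A(m,n)=\bigoplus_{f:\mathbf m\to\mathbf n}\ \bigotimes_{j\in\mathbf n}\uppd(f^{-1}(j)),
\]
with tensor products over $\kk$. Composition lies over composition of maps of sets. The summands with $f$ injective form $R=\kk\finj$, and those with $f$ surjective form $C=\cat\ppd$. Set $Z:=\bigoplus_nR(n,n+1)$ and, as before, $W:=\bigoplus_nC(n+1,n)$.

\begin{lem}\label{lem:factor}
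Composition gives an isomorphism $R\otimes C\cong A$. Moreover, $WR\subset R+RW$ and $CZ\subset C+ZC$.
\end{lem}

\begin{proof}
A map factors as a surjection followed by an injection, uniquely up to a unique bijection. Empty fibres contribute only factors $\uppd(0)=\kk$. This gives the isomorphism.

The space $R+RW$ is the sum of the summands with $m-|\mathrm{im}f|\leq1$, a condition preserved by precomposition with an injection. The space $C+ZC$ is the sum of those with $n-|\mathrm{im}f|\leq1$, a condition preserved by postcomposition with a surjection.
\end{proof}

\subsection{The Koszul property}

We use a standard fact about an $\nat$-graded ring $\Lambda$ with $\Lambda_0$ semisimple. Suppose that $\Lambda_0$, as a left or as a right module, has a \emph{linear} resolution, that is, a graded projective resolution whose $i$th term is generated in degree $i$. Then $\Lambda$ is quadratic and its Koszul complex resolves $\Lambda_0$ \cite[Proposition 2.2.1, Corollary 2.3.3, Theorem 2.6.1]{BGS}.

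\begin{prop}\label{prop:koszul}
The category $\kk\finj\op$ is Koszul. If the operad $\ppd$ is finitely generated, binary quadratic and Koszul, then $\cat\ppd$ is Koszul.
\end{prop}

\begin{proof}
Let $\U\subset\uppd$ be the suboperad in arities $0$ and $1$, so that $\cat\U=\kk\finj$. Let $(\opd,\sigma)$ be either $(\ppd,1)$ or $(\U,-1)$.

Right $\cat\opd$-modules are the same as right $\opd$-modules, and $X\otimes\cat\opd=X\circ\opd$ for a symmetric sequence $X$. The Day convolution $\odot$ of right $\opd$-modules is again a right $\opd$-module, and $(X\circ\opd)\odot(X'\circ\opd)\cong(X\odot X')\circ\opd$ \cite[Section 6.1]{Fre}.

In both cases the unit operad $I$, as a right $\opd$-module, has a resolution $L$ whose $i$th term is $X_i\circ\opd$, with $X_i$ concentrated in arity $1+\sigma i$. For $\ppd$, take the right Koszul complex, whose acyclicity is the definition of a Koszul operad \cite[Section 7.4]{LV}. For $\U$, take the two-term complex $\U(0)\hookrightarrow\U$.

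By the K\"unneth formula, $L^{\odot m}$ resolves $I^{\odot m}=1_mE$. Its $i$th term has the form $X\circ\opd$, with $X$ concentrated in arity $m+\sigma i$. Placing arity $m+\sigma j$ in degree $j$ makes this a linear resolution.

Now fix $N$, sum over $m\leq N$, and restrict to arities at most $N$. Terms generated in arity greater than $N$ occur only for $\opd=\ppd$, and they restrict to zero. We obtain a linear resolution over the finite-dimensional algebra $\bigoplus_{m,n\leq N}\cat\opd(m,n)$. The fact recalled above applies to this algebra and to its opposite. Finally, the conditions of Definition \ref{defn:koszul} in arities at most $N$ involve only this truncation, and $N$ is arbitrary.
\end{proof}

\subsection{The equivalences}

Identify $E\op$ with $E$ by inverting permutations. By Lemma \ref{lem:factor} and Proposition \ref{prop:koszul}, Hypothesis \ref{hyp} holds for the factorization
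\[
A\op\cong C\op\otimes R\op,
\]
with no condition on $\ppd$. If $\ppd$ is finitely generated, binary quadratic and Koszul, it also holds for $A\cong R\otimes C$.

For the latter factorization, Section \ref{sect:K} gives the objects $D$ and $K$ of \eqref{eq:adjD}. The objects of \eqref{eq:adjB} are defined in \cite{Pow} by the same construction with left and right exchanged. That is, if $D'$ and $K'$ are attached to $A\op$, then $B=(D')\op$, and $\vk=A\otimes_CB$ is $K'$ viewed as an $(A,B)$-bimodule.

\begin{thm}\label{thm:main}
The adjunction \eqref{eq:adjB} induces equivalences on $\ho$ and on $\holbd$. If $\ppd$ is finitely generated, binary quadratic and Koszul, the same holds for \eqref{eq:adjD} and for the composite adjunction, whose left adjoint is $K\otimes_A\vk\otimes_B-$.
\end{thm}

\begin{proof}
Left modules over $B$ and $A$ are right modules over $D'$ and $A\op$ respectively. So \eqref{eq:adjB} is the second adjunction of Theorem \ref{thm:general} for $A\op$, while \eqref{eq:adjD} is the first adjunction of that theorem for $A$. The last assertion follows by composing the two equivalences.
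\end{proof}

\begin{rem}
The two remaining cases of Theorem \ref{thm:general} give the corresponding equivalences for right modules over $B$, $A$ and $D$, under the same hypotheses.
\end{rem}

\end{document}
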